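\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
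\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theoremIntro}{Theorem}
\renewcommand\thetheoremIntro{\Alph{theoremIntro}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Orthogonal polynomials and symmetry breaking for all unitary highest weight representations of conformal Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V_1$ be a unital subalgebra of a Euclidean Jordan algebra $V$, and let $G_1$ and $G$ be their conformal groups. Labriet proposed to describe the restriction to $G_1$ of a scalar holomorphic discrete series representation of $G$ by orthogonal polynomials on a slice of the symmetric cone, and he did so for three families of examples. We establish such a description for every pair $V_1\subset V$ and every irreducible unitary highest weight representation of $G$, including the vector-valued and the singular ones. Symmetry breaking operators correspond exactly to orthogonal polynomials whose leading term is equivariant under the structure group of $V_1$.

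For the holomorphic discrete series and the continuous part of the Wallach set, we give a Rodrigues formula and a second order differential equation for these polynomials. In the scalar case we also classify the pairs for which the irreducible summands under the parabolic subgroup are automatically stable under $G_1$.
\end{abstract}

\section{Introduction}

\paragraph{Branching problems for tube domains}$\ $

Let $V$ be a Euclidean Jordan algebra with unit $e$ and symmetric cone $\Omega$, and let $G$ be the simply connected conformal group of the tube domain $T_\Omega=V+i\Omega$. A unital subalgebra $V_1$ gives a smaller tube domain $T_{\Omega_1}$ and a homomorphism $G_1\to G$. If $\pi$ and $\pi'$ are unitary representations of $G$ and $G_1$, the elements of $\Hom_{G_1}(\pi,\pi')$ are called \emph{symmetry breaking operators}, and their adjoints are called \emph{holographic operators} \cite{KP1,KP2}. For the holomorphic discrete series the abstract branching law has long been understood \cite{JV,Ko}. The problem considered here is to construct the operators.

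\paragraph{The stratified model and earlier work}$\ $

Put $U=V_1^\bot$. Building on two examples of Kobayashi and Pevzner \cite{KP2}, Labriet \cite{La} wrote $\Omega$ as the product of $\Omega_1$ and the slice $X=\{v\in U\mid e+v\in\Omega\}$. For subalgebras of full rank and for diagonal embeddings, he realized the scalar holomorphic discrete series on $L^2(\Omega_1)\hot L^2(X,\mu)$. In this \emph{stratified model} the orthogonal polynomials of degree $k$ on $X$ give a subspace $L^2(\Omega_1)\hot\Pol_k(X)$ which is stable under a parabolic subgroup of $G_1$. The action of the remaining generator, the inversion $z\mapsto-z^{-1}$, was left open in general. The main theorems of \cite{La} settle it for tensor products of representations of $\widetilde{SL_2(\R)}$, where $X$ is a simplex, and for the subgroups $SO_0(2,n-p)$ and $SO_0(2,n-p)\times SO(p)$ of $SO_0(2,n)$, where $X$ is a ball.

The closest later result is due to Frahm and Labriet \cite{FL}. They treat all holomorphic discrete series representations when $V$ is simple and $V_1=\R e$. Orthogonal polynomials also occur in the work of Rosengren \cite{Ro} on multiple tensor products in rank one, of Clerc \cite{Cl20} on the scalar summands of a tensor product of two scalar representations, and of Ibukiyama and Zagier \cite{IZ} on the diagonal matrices in $\Sym_n(\R)$. For related differential operators see \cite{Ib,Cl21}. For symmetric pairs, Nakahama constructed the intertwining operators in the holomorphic model \cite{Na19} and computed their norms in the scalar case \cite{Na23}; see also \cite{OV}. His recent integral formulas for tensor products \cite{Na26} are obtained without $L^2$-models or orthogonal polynomials.

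\paragraph{Main results}$\ $

We make no assumption on the pair $V_1\subset V$. In particular, neither algebra has to be simple, and their ranks and trace forms need not be related.

Let $\fl$ be the structure algebra of $V$ and $\LL$ the corresponding simply connected group. An irreducible unitary highest weight representation $\pi_\tau$ of $G$ is attached to a finite dimensional $\fl$-module $(\tau,E_\tau)$. It acts on the $L^2$-space of an operator-valued measure $R_\tau$ on $\Ob$, which may be carried by the boundary. We first show that there are an idempotent $c\in V_1$, with orbit $\cO_1=\LL_1c$, and a finite $\End(E_\tau)$-valued measure $\mu$ on
\[
X=\{v\in U\mid c+v\in\Ob\},
\]
such that $\pi_\tau$ is realized on $L^2(\cO_1)\hot L^2(X,\mu)$. The coordinates are $(t,v)\mapsto s_t'(c+v)$, where $s_t\in\LL_1$ and its transpose $s_t'$ maps $c$ to $t$. For the holomorphic discrete series we have $c=e$, $\cO_1=\Omega_1$ and $s_t=P(t^{1/2})$, where $P$ is the quadratic representation.

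Let $\cP^k(U)$ be the $\fl_1$-module of $E_\tau$-valued homogeneous polynomials of degree $k$ on $U$. Let $\Pol_k(X)\subset L^2(X,\mu)$ consist of the polynomials of degree at most $k$ which are orthogonal to those of degree less than $k$, and let $\Pi_k$ be the orthogonal projection onto it. Thus $\Pi_kp$ is the orthogonal polynomial with leading term $p\in\cP^k(U)$.

\begin{theoremIntro}\label{thm:A}
Let $V_1$ be a unital subalgebra of a Euclidean Jordan algebra $V$, and let $\pi_\tau$ be an irreducible unitary highest weight representation of $G$.
\begin{enumerate}
\item For each $k\in\N$, the space $L^2(\cO_1)\hot\Pol_k(X)$ is stable under $G_1$. It is a finite sum of irreducible unitary highest weight representations.
\item Let $\pi_\sigma$ be an irreducible unitary highest weight representation of $G_1$, acting on $L^2(R_\sigma)$, and let $Y:E_\sigma\to L^2(X,\mu)$ be linear. The formula
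\begin{equation}\label{eq:PhiY}
\Phi(Y)f(t,\cdot)=Y\bigl(\sigma(s_t)f(t)\bigr)
\end{equation}
defines an element of $\Hom_{G_1}(\pi_\sigma,\pi_\tau)$ if and only if
\[
Y=\Pi_k\circ\phi\quad\text{for some }k\in\N\text{ and }\phi\in\Hom_{\fl_1}(E_\sigma,\cP^k(U)).
\]
Every holographic operator comes from exactly one such $Y$. If $Y\neq0$, the symmetry breaking operator $\Phi(Y)^*$ is a positive multiple of
\begin{equation}\label{eq:PsiY}
\Psi(Y)h(t)=\sigma(s_t)^{-1}(Y^*Y)^{-1}\int_XY(v)^*\,d\mu(v)\,h(t,v),
\end{equation}
where the matrix $Y^*Y$ is inverted on its range.
\item The closed $G_1$-stable subspaces are exactly the spaces $L^2(\cO_1)\hot\sum_k^\oplus\Pi_k(F_k)$, where each $F_k$ is an $\fl_1$-submodule of $\cP^k(U)$.
\end{enumerate}
\end{theoremIntro}

The polynomials can be written down. We state the scalar case here and refer to Theorem \ref{thm:explicit} for the vector-valued one. Let $\Delta$ be the Jordan determinant and $m=\dim V/\operatorname{rank}V$. When $V$ is not simple, $m$ and the parameter $\lambda$ have one entry for each simple ideal. For $\lambda>m-1$, the measure $\mu$ is a multiple of $\Delta(e+v)^{\lambda-m}dv$.

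\begin{theoremIntro}\label{thm:B}
Let $\pi_\tau$ be of scalar type with parameter $\lambda>m-1$. For $p\in\cP^k(U)$, viewed as a $V_1$-invariant polynomial on $V$, put $p^\#(y)=\Delta(y)^kp(y^{-1})$ and
\[
Y_p(v)=\frac{\Gamma_\Omega(\lambda)}{\Gamma_\Omega(\lambda+k)}\,\Delta(x)^{m-\lambda}\;p^\#(\partial)\,\Delta(x)^{\lambda+k-m}\Big|_{x=e+v}.
\]
Then $p\mapsto Y_p$ is a bijection from $\cP^k(U)$ onto $\Pol_k(X)$. The maps $Y$ which give holographic operators are exactly the maps $\xi\mapsto Y_{\phi(\xi)}$ with $\phi\in\Hom_{\fl_1}(E_\sigma,\cP^k(U))$, $k\in\N$. Each $\Pol_k(X)$ has a basis of eigenfunctions of the second order operator \eqref{eq:calD}.
\end{theoremIntro}

Let $K_1$ be the stabilizer of $e$ in $\LL_1$. The question raised in \cite[Section 3.3]{La} concerns the action of the inversion on $L^2(\Omega_1)\hot W$, where $W\subset\Pol_k(X)$ is irreducible under $K_1$. By Theorem \ref{thm:A}, this space is stable under $G_1$ if and only if the leading terms of $W$ form an $\fl_1$-module. We determine when this is automatic. An ideal of $V$ contained in $V_1$ only contributes a common direct factor to $G$ and $G_1$, so it may be discarded.

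\begin{theoremIntro}\label{thm:C}
Let $\pi_\tau$ be of scalar type with $\lambda>m-1$, and assume that $V_1$ contains no non-zero ideal of $V$. The following are equivalent.
\begin{enumerate}
\item For all $k$ and all irreducible $K_1$-submodules $W\subset\Pol_k(X)$, the space $L^2(\Omega_1)\hot W$ is stable under $G_1$.
\item Either $V_1=\R e$ or $V$ has rank two.
\end{enumerate}
\end{theoremIntro}

The examples of \cite{La,FL} all belong to these two families. For the other pairs, the first statement fails already for $k=2$.

The proof of Theorem \ref{thm:A} uses the filtration of holomorphic functions by their order of vanishing along $T_{\Omega_1}$, a classical device which we take from Jakobsen and Vergne \cite{JV}. We show that the Laplace transform turns its orthogonal splitting into the Gram--Schmidt process on the fibres of $\Ob\to\Ob_1$. The other tool is a vector-valued form of the Laplace transform formula \cite[Lemma XI.2.3]{FK}. The holomorphic functions it produces are tube domain counterparts of the kernels in \cite{Na19}. We do not treat groups of non-tube type, and our norm formula is a finite sum, whereas \cite{Na23} gives product formulas for symmetric pairs.

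\paragraph{Organization of the article}$\ $

Section \ref{sec:prelim} recalls the holomorphic model and the $L^2$-model, and computes Laplace transforms of polynomials. Section \ref{sec:strat} constructs the general stratified model. Theorem \ref{thm:A} is proved in Section \ref{sec:main}. Sections \ref{sec:explicit} and \ref{sec:scalar} contain the proofs of Theorems \ref{thm:B} and \ref{thm:C}, together with examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Euclidean Jordan algebras and tube domains}

Our reference is \cite{FK}. We fix an associative inner product $(\cdot|\cdot)$ on $V$, extend it bilinearly to $V^\C$, and write $T'$ for the transpose of a linear map $T$. Let $L(a)$ be the multiplication by $a$, and put
\[
P(a)=2L(a)^2-L(a^2),\qquad a\square b=L(ab)+[L(a),L(b)].
\]
The structure algebra $\fl$ is spanned by the maps $a\square b$. Let $\LL$ and $\LL^\C$ be the simply connected groups with Lie algebras $\fl$ and $\fl^\C$. Transposition and complex conjugation lift to these groups. The map $P$ lifts to maps $\Omega\to\LL$ and $\Omega+iV\to\LL^\C$ with $P(e)=1$. For $y\in\Omega$, $g\in\LL$ and $a\in V$ we have
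\begin{equation}\label{eq:jordan}
\begin{aligned}
P(gy)&=gP(y)g',& (gy)^{-1}&=g'^{-1}y^{-1},\\
\partial_a(y^{-1})&=-P(y)^{-1}a,\qquad& (\partial_aP(y))P(y)^{-1}&=2\,a\square y^{-1}.
\end{aligned}
\end{equation}
The last identity is clear at $y=e$ and follows elsewhere by equivariance.

The group $\LL$ has a connected solvable subgroup which is transitive on $\Omega$ \cite[Section VI.3]{FK}. It has finitely many orbits in $\Ob$. They are classified by the ranks of the components in the simple ideals, and each contains an idempotent \cite[Section IV.3]{FK}.

The Lie algebra $\g$ of $G$ consists of the vector fields $a+Tz+P(z)b$ with $a,b\in V$ and $T\in\fl$. Since $G\times T_\Omega$ is simply connected, the differential of $z\mapsto gz$ lifts to a cocycle $A(g,z)\in\LL^\C$.

\subsection{Unitary highest weight representations}

\paragraph{Holomorphic model}$\ $

By a \emph{module} we mean a representation $\tau$ of $\fl$ on a finite dimensional Hilbert space $E=E_\tau$ such that $\tau(T')=\tau(T)^*$. Hermitian products are linear in the first variable. A module is an orthogonal sum of irreducible ones. It extends holomorphically to $\LL^\C$, and then $\tau(A')^*=\tau(\bar A)$. The group $G$ acts on holomorphic functions $T_\Omega\to E$ by
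\begin{equation}\label{eq:pi}
\pi_\tau(g^{-1})F(z)=\tau(A(g,z)')F(gz).
\end{equation}
We call $\tau$ \emph{positive} if $K_\tau(z,w)=\tau\bigl(P((z-\bar w)/i)\bigr)^{-1}$ is a positive definite kernel. We then write $\cH_\tau$ for the Hilbert space with this reproducing kernel.

We use the following standard facts; see \cite{Cl95,HN} and \cite[Chapter XII]{Ne}.

\begin{prop}\label{prop:known}
\begin{enumerate}
\item If $\tau$ is positive, $\pi_\tau$ is unitary on $\cH_\tau$. Up to equivalence, $\tau\mapsto\pi_\tau$ is a bijection from the irreducible positive modules onto the irreducible unitary highest weight representations of $G$.
\item A module $\tau$ is positive if and only if there is a Radon measure $R=R_\tau$ on $\Ob$, with values in the positive semidefinite operators on $E$, such that
\begin{equation}\label{eq:riesz}
\int_{\Ob}e^{-(x|y)}\,dR(x)=\tau(P(y))^{-1}\qquad(y\in\Omega).
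\end{equation}
\end{enumerate}
\end{prop}

By Schur's lemma, if $\sigma$ and $\tau$ are positive modules, irreducible or not, then
\begin{equation}\label{eq:schur}
\Hom_G(\pi_\sigma,\pi_\tau)=\{F\mapsto\psi\circ F\mid\psi\in\Hom_\fl(E_\sigma,E_\tau)\}.
\end{equation}

\paragraph{$L^2$-model}$\ $

Let $\tau$ be positive. Let $L^2(R)$ be the space of Borel functions $f:\Ob\to E$ with $\int\langle dR\,f,f\rangle<\infty$, modulo those for which the integral is zero. Put $\varepsilon_w(x)=e^{-i(x|\bar w)}$. The functions $\varepsilon_w\xi$, with $w\in T_\Omega$ and $\xi\in E$, are total in $L^2(R)$ because the Laplace transform is injective. The map
\[
\cF f(z)=\int_{\Ob}e^{i(x|z)}\,dR(x)f(x)
\]
sends $\varepsilon_w\xi$ to $K_\tau(\cdot,w)\xi$, and is unitary from $L^2(R)$ onto $\cH_\tau$. We use it to let $\pi_\tau$ act on $L^2(R)$. The operators in \eqref{eq:schur} are still given by $f\mapsto\psi\circ f$, since $\psi R_\sigma=R_\tau\psi$.

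Comparing Laplace transforms gives
\begin{equation}\label{eq:equiv}
R(g'B)=\tau(g)^*R(B)\tau(g)
\end{equation}
for $g\in\LL$ and bounded Borel sets $B$. Equivalently, the operators
\begin{equation}\label{eq:rho}
\rho(g)f(x)=\tau(g)f(g'x)
\end{equation}
are unitary on $L^2(R)$.

We call $\tau$ \emph{regular} if $dR=w_\tau(x)\,dx$ for a continuous, positive definite density $w_\tau$ on $\Omega$. This holds for every holomorphic discrete series representation \cite{DG,FL}.

\begin{example}\label{ex:scalar}
Use the trace form on $V$, and let $\tau_\lambda(g)=\Delta(ge)^{\lambda/2}$, so that $\tau_\lambda(P(y))=\Delta(y)^\lambda$. Powers of $\Delta$ and values of the Gamma function $\Gamma_\Omega$ are understood as products over the simple ideals. If $\lambda>m-1$, then $\tau_\lambda$ is regular, with density $\Gamma_\Omega(\lambda)^{-1}\Delta(x)^{\lambda-m}$. If $V$ is simple, of rank $r$ and Peirce multiplicity $d$, the other positive scalar modules are those with $\lambda=ld/2$, $l=0,\dots,r-1$. Their measures are carried by the elements of rank $l$ \cite[Chapter VII]{FK}.
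\end{example}

\subsection{Laplace transforms of polynomials}

Let $\cP(V)=\bigoplus_k\cP^k(V)$ be the graded space of $E$-valued polynomials on $V$, with the action \eqref{eq:rho}. Write $x_a=(x|a)$. If $q=\sum_\alpha x^\alpha\xi_\alpha$ in orthonormal coordinates and $F$ is an $E$-valued function, put
\[
q(\partial)^*F=\sum_\alpha\langle\partial^\alpha F,\xi_\alpha\rangle.
\]
The Fischer product is $\langle p,q\rangle_0=q(\partial)^*p(0)$. For this product $x_a$ is adjoint to $\partial_a$, and each $\cP^k(V)$ is a module.

Put $\cL q(y)=\int e^{-(x|y)}dR(x)q(x)$ for $y\in\Omega$. Differentiating under the integral, we get for $p\in\cP^j(V)$
\begin{equation}\label{eq:moments}
\int e^{-(x|y)}\langle dR\,q,p\rangle=(-1)^jp(\partial)^*\cL q(y),\qquad
\langle f,\varepsilon_wp\rangle_{L^2(R)}=i^{-j}p(\partial)^*\cF f(w).
\end{equation}
We say that a function \emph{vanishes to order $k$} at a point if its derivatives of order less than $k$ vanish there.

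\begin{lemma}\label{lem:D}
There is a unique degree preserving linear operator $D$ on $\cP(V)$ such that
\begin{equation}\label{eq:D}
\cL q(y)=\tau(P(y))^{-1}(Dq)(y^{-1}).
\end{equation}
It commutes with $\rho(\LL)$, and it is self-adjoint and positive semidefinite for the Fischer product. Its kernel is the space $\cN$ of polynomials which are zero in $L^2(R)$.
\end{lemma}

\begin{proof}
Uniqueness is clear, and $D$ is the identity on constants by \eqref{eq:riesz}. Suppose that \eqref{eq:D} holds for $q$. Applying $-\partial_a$ and using \eqref{eq:jordan}, we find that it holds for $x_aq$, with
\begin{equation}\label{eq:rec}
D(x_aq)=\mathcal R_aDq,\qquad \mathcal R_ah(x)=\partial_{P(x)a}h(x)+2\tau(a\square x)h(x).
\end{equation}
Since $\mathcal R_a$ raises the degree by one, existence follows by induction.

By \eqref{eq:equiv} we have $\cL(\rho(g)q)(y)=\tau(g')^{-1}\cL q(g^{-1}y)$. Together with \eqref{eq:jordan}, this gives $D\rho(g)=\rho(g)D$. Moreover $Dq=0$ if and only if the vector measure $dR\,q$ is zero, that is, if and only if $q\in\cN$.

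For $q\in\cP^k(V)$, subtract from $q$ a polynomial of smaller degree so that the result $\hat q$ is orthogonal, for the measure $e^{-(x|e)}dR$, to all polynomials of degree less than $k$. By \eqref{eq:moments}, $\cL\hat q$ vanishes to order $k$ at $e$, and hence so does $D\hat q$. This polynomial has degree at most $k$, and its part of degree $k$ is $Dq$. Therefore $D\hat q(x)=Dq(x-e)$, and
\[
\cL\hat q(e+h)=Dq(-h)+O(|h|^{k+1}).
\]
For $p\in\cP^k(V)$, formula \eqref{eq:moments} now gives
\[
\langle Dq,p\rangle_0=\int e^{-(x|e)}\langle dR\,\hat q,p\rangle=\int e^{-(x|e)}\langle dR\,\hat q,\hat p\rangle .
\]
The last expression is Hermitian and positive semidefinite.
\end{proof}

Thus $\cN$ is graded, and it is stable under $\rho(\LL)$ and under multiplication by scalar polynomials. We put $M=\cP(V)/\cN=\bigoplus_kM^k$. Each $M^k$ is a module for the inner product
\[
\langle q,p\rangle_\tau=\langle Dq,p\rangle_0,
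\]
which is a realization of the usual contravariant form.

\section{Stratification of a closed symmetric cone}\label{sec:strat}

\subsection{Geometric setting}

Let $V_1\subset V$ be a unital subalgebra, equipped with the restricted inner product. Objects attached to $V_1$ carry the index $1$. Put $U=V_1^\bot$, and let $\pr:V\to V_1$ be the orthogonal projection. Associativity of the inner product gives $V_1U\subset U$. We have $\Omega_1=\exp V_1\subset\Omega$, so self-duality gives $\pr(\Ob)=\Ob_1$. The map $\pr$ is proper on $\Ob$, because $(\pr x|e)=(x|e)$.

The maps $a\square b$ with $a,b\in V_1$ span a subalgebra of $\fl$ which preserves $V_1$ and $U$. Restriction to $V_1$ maps it isomorphically onto $\fl_1$. Indeed, an element $T$ of the kernel satisfies $Te=0$, so it is a skew-symmetric derivation of the form $\sum_i[L(a_i),L(b_i)]$ with $a_i,b_i\in V_1$. As $[T,L(a_i)]=L(Ta_i)=0$, we get $\Tr T^2=0$, and so $T=0$.

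We thus have inclusions $\fl_1\subset\fl$ and $\g_1\subset\g$, and homomorphisms of the simply connected groups, which we omit from the notation. The group $\LL_1$ commutes with $\pr$. At a point $w\in T_{\Omega_1}$, the derivative $T+2w\square b$ of a vector field in $\g_1$ belongs to $\fl_1^\C$. Hence, for $g\in G_1$, the element $A(g,w)$ is the image of the cocycle of $V_1$ under $\LL_1^\C\to\LL^\C$. Likewise, for $y\in\Omega_1$, the element $P(y)=\exp 2L(\log y)$ is the image of the corresponding element of $\LL_1$.

From now on $\tau$ is an irreducible positive module. The supports of the measures $R_\tau$ are studied in \cite{Cl95,HN}. We give a short direct proof of the property we need.

\begin{lemma}\label{lem:orbit}
The measure $R$ is concentrated on one $\LL$-orbit $\cO\subset\Ob$. The measure $\pr_*R$ is concentrated on one $\LL_1$-orbit $\cO_1\subset\Ob_1$.
\end{lemma}

\begin{proof}
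Write $R_\xi=\langle R\xi,\xi\rangle$. Let $S\subset\LL$ be a connected solvable subgroup which is transitive on $\Omega$. By Lie's theorem there are a vector $\xi\neq0$ and a character $\chi$ with $\tau(s)\xi=\chi(s)\xi$ for $s\in S$. Let $\Lambda$ be the Laplace transform of the restriction of $R_\xi$ to an $\LL$-orbit. By \eqref{eq:equiv},
\[
\Lambda(se)=|\chi(s)|^{-2}\Lambda(e).
\]
So the restrictions of $R_\xi$ to the various orbits are proportional. They are also mutually singular, and therefore $R_\xi$ is concentrated on one orbit $\cO$. The vectors $\eta$ such that $R_\eta(\Ob\setminus\cO)=0$ form a subspace of $E$. It contains $\xi$ and is $\LL$-stable by \eqref{eq:equiv}, so it equals $E$.

The measure $\Tr R$ is quasi-invariant under $\LL$, so it belongs to the Lebesgue class of the connected analytic manifold $\cO$. Outside a proper analytic subset of $\cO$, each simple component of $\pr x$ has the largest rank that it attains on $\cO$. These ranks determine the orbit $\cO_1$.
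\end{proof}

\subsection{The stratified model}

Choose an idempotent $c\in\cO_1$ and a Borel map $t\mapsto s_t$ from $\cO_1$ to $\LL_1$ such that $s_t'c=t$. If $c=e$, we take $s_t=P(t^{1/2})$. The \emph{stratification space} is the compact convex set
\[
X=\{v\in U\mid c+v\in\Ob\}.
\]
The map $\iota(t,v)=s_t'(c+v)$ is a Borel isomorphism from $\cO_1\times X$ onto $\Ob\cap\pr^{-1}(\cO_1)$. For $c=e$ it is the map of \cite{La}, up to a constant dilation.

\begin{prop}\label{prop:strat}
There are a $\sigma$-finite measure $\nu$ on $\cO_1$ and a finite positive $\End(E)$-valued measure $\mu$ on $X$ with the following properties.
\begin{enumerate}
\item The map $f\mapsto\tilde f$, where
\[
\tilde f(t,v)=(\rho(s_t)f)(c+v)=\tau(s_t)f(\iota(t,v)),
\]
is unitary from $L^2(R)$ onto $L^2(\cO_1,\nu)\hot L^2(X,\mu)$.
\item If $f$ and $h$ are continuous and $\pr_*\langle dR\,f,h\rangle=0$, then $f(c+\cdot)$ and $h(c+\cdot)$ are orthogonal in $L^2(X,\mu)$.
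\end{enumerate}
\end{prop}

\begin{proof}
Fix a measure $\nu_0$ with a smooth positive density on $\cO_1$, and let $J(g,t)$ be the Jacobian of $t\mapsto g't$ with respect to it. We have $J(gh,t)=J(g,t)J(h,g't)$. The Radon measure $\pr_*\Tr R$ is quasi-invariant under $\LL_1$, so it is equivalent to $\nu_0$. We can therefore disintegrate $R=\int R_t\,d\nu_0(t)$, where $R_t$ is a finite positive $\End(E)$-valued measure on the compact fibre over $t$. Put $B_t(f)=\int\langle dR_t\,f,f\rangle$.

Apply the unitarity of $\rho(g)$ to functions of the form $(\varphi\circ\pr)f$. For each $g\in\LL_1$ we obtain, for almost all $t$,
\begin{equation}\label{eq:fibre}
B_t\circ\rho(g)=J(g,t)\,B_{g't}.
\end{equation}
This identity can be tested on countably many continuous functions. By Fubini's theorem there is a point $t_0$ at which it holds for almost all $g$. The family
\[
b(g)=J(g,t_0)^{-1}B_{t_0}\circ\rho(g)
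\]
depends continuously on $g$ when evaluated on continuous functions, and $b(g)=B_{g't_0}$ almost everywhere. If $h't_0=t_0$, then $b(hg)=b(g)$ for almost all $g$, and hence for all $g$. We may thus redefine $B_{g't_0}$ to be $b(g)$. This changes the disintegration on a null set only. Now \eqref{eq:fibre} holds for all $g$ and $t$, and $t\mapsto B_t(f)$ is continuous when $f$ is.

Let $\mu$ be the measure $R_c$ translated to $X$, and let $d\nu=J(s_t,c)^{-1}d\nu_0$. Then
\[
\|f\|^2=\int B_t(f)\,d\nu_0(t)=\int B_c(\rho(s_t)f)\,d\nu(t).
\]
Since $\iota$ is a Borel isomorphism, this proves the first statement. In the second statement, the continuous function $t\mapsto\int\langle dR_t\,f,h\rangle$ vanishes almost everywhere, so it vanishes at $c$.
\end{proof}

We write $L^2(\cO_1)$ for $L^2(\cO_1,\nu)$. If $\tau$ is regular, then $c=e$. In that case \eqref{eq:fibre} already holds everywhere for $\nu_0=dt$ and $dR_t=w_\tau(t+u)\,du$. Hence $\nu$ is the invariant measure of $\Omega_1$, and
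\begin{equation}\label{eq:muregular}
d\mu(v)=w_\tau(e+v)\,dv.
\end{equation}

\section{Symmetry breaking and orthogonal polynomials}\label{sec:main}

\subsection{Branching in the $L^2$-model}

We identify $\cP^k(U)$ with the elements of $\cP^k(V)$ which are invariant under translations by $V_1$. It is an $\fl_1$-submodule. Define
\begin{equation}\label{eq:Q}
Q^k=\{q\in M^k\mid Dq\in\cP^k(U)\},
\end{equation}
and let $\sigma_k$ be the action of $\fl_1$ on $Q^k$. With the product $\langle\cdot,\cdot\rangle_\tau$, this is a module. Since $\langle q,x_ap\rangle_\tau=\langle\partial_aDq,p\rangle_0$, we have the orthogonal decomposition
\begin{equation}\label{eq:split}
M^k=Q^k\oplus\sum_{a\in V_1}x_aM^{k-1}.
\end{equation}
It has two consequences.
\begin{itemize}
\item By induction, every polynomial of degree at most $k$ is, modulo $\cN$, a sum of products $(\varphi\circ\pr)q$, where $\varphi$ is a scalar polynomial on $V_1$ and $q\in Q^j$ for some $j\leq k$.
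\item Projection onto $Q^k$ defines a surjective $\fl_1$-map $\kappa:\cP^k(U)\to Q^k$, because $\cP^k(V)=\cP^k(U)\oplus\sum_{a\in V_1}x_a\cP^{k-1}(V)$. It induces an isomorphism
\begin{equation}\label{eq:quotient}
Q^k\simeq\cP^k(U)\big/\{q|_U\mid q\in\cN\cap\cP^k(V)\}.
\end{equation}
\end{itemize}

\begin{theorem}\label{thm:L2}
The $\fl_1$-modules $\sigma_k$ are positive. The maps
\[
\Phi_k:L^2(R_{\sigma_k})\to L^2(R),\qquad\Phi_kf(x)=\bigl(f(\pr x)\bigr)(x),
\]
are $G_1$-equivariant isometries, and together they give a unitary equivalence
\[
{\sum_{k\in\N}}^\oplus\pi_{\sigma_k}\simeq\pi_\tau|_{G_1}.
\]
In the holomorphic models, the adjoint $\Psi_k:\cH_\tau\to\cH_{\sigma_k}$ of $\Phi_k$ is given by
\begin{equation}\label{eq:diffop}
\langle\Psi_kF(w),q\rangle_\tau=i^{-k}q(\partial)^*F(w)\qquad(w\in T_{\Omega_1},\ q\in Q^k).
\end{equation}
\end{theorem}

To evaluate $f(\pr x)$ at $x$, we choose polynomial representatives of a basis of $Q^k$. The class of $\Phi_kf$ does not depend on this choice. The proof rests on the following computation.

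\begin{lemma}\label{lem:key}
Let $q\in Q^k$, $p\in\cP^j(V)$ and $y\in\Omega_1$. Then
\[
\int e^{-(x|y)}\langle dR\,q,p\rangle=
\begin{cases}
0&\text{if }j<k,\\
\langle\sigma_k(P(y))^{-1}q,p\rangle_\tau&\text{if }j=k.
\end{cases}
\]
In particular, $\pr_*\langle dR\,q,p\rangle=0$ if $j<k$.
\end{lemma}

\begin{proof}
For small $h\in V$ we have $(y+h)^{-1}=y^{-1}-P(y)^{-1}h+O(|h|^2)$. The polynomial $Dq$ is homogeneous of degree $k$, and it is invariant under translation by $y^{-1}\in V_1$. Hence \eqref{eq:D} gives
\begin{align*}
\cL q(y+h)&=\tau(P(y))^{-1}(Dq)(-P(y)^{-1}h)+O(|h|^{k+1})\\
&=(-1)^k\bigl(D\sigma_k(P(y))^{-1}q\bigr)(h)+O(|h|^{k+1}).
\end{align*}
The formula now follows from \eqref{eq:moments}. As $(x|y)=(\pr x|y)$, the integral is the Laplace transform of the measure $\pr_*\langle dR\,q,p\rangle$. This gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
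\emph{Isometry.} Define a positive $\End(Q^k)$-valued measure $R_k$ on $\Ob_1$ by
\[
\langle dR_k\,q,p\rangle_\tau=\pr_*\langle dR\,q,p\rangle\qquad(p,q\in Q^k).
\]
By Lemma \ref{lem:key} its Laplace transform is $\sigma_k(P(y))^{-1}$. So $\sigma_k$ is positive and $R_{\sigma_k}=R_k$. It follows that $\|\Phi_kf\|=\|f\|$ for bounded Borel functions $f$ with compact support. By truncation the same holds for all Borel functions, infinite norms being allowed. The last statement of Lemma \ref{lem:key} shows that the ranges of the $\Phi_k$ are mutually orthogonal.

\emph{Completeness.} By the first consequence of \eqref{eq:split}, the sum of the ranges contains every function $(\varphi\circ\pr)p$ with $\varphi\in C_c(\Ob_1)$ and $p\in\cP(V)$. Given $f\in C_c(\Ob,E)$, take $\varphi$ equal to $1$ on the projection of its support. Then approximate $f$ uniformly by polynomials $p$ on the compact set $\Ob\cap\pr^{-1}(\operatorname{supp}\varphi)$. The functions $(\varphi\circ\pr)p$ converge to $f$ in $L^2(R)$. Hence the sum of the ranges is dense.

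\emph{Stability of the ranges.} For $w\in T_{\Omega_1}$ and $q\in Q^k$ we have $\Phi_k(\varepsilon_wq)=\varepsilon_wq$. With \eqref{eq:moments} this proves \eqref{eq:diffop}. It also shows that these functions are total in $\ran\Phi_k$. Using the first consequence of \eqref{eq:split} again, we obtain
\[
\bigoplus_{j<k}\ran\Phi_j=\overline{\operatorname{span}}\,\{\varepsilon_wp\mid w\in T_{\Omega_1},\ \deg p<k\}.
\]
By \eqref{eq:moments}, $\cF$ maps the orthogonal complement of this space onto
\[
\cH^{(k)}=\{F\in\cH_\tau\mid F\text{ vanishes to order $k$ at every point of }T_{\Omega_1}\}.
\]
Since $G_1$ preserves $T_{\Omega_1}$, formula \eqref{eq:pi} shows that it preserves $\cH^{(k)}$. By unitarity it preserves $\cF(\ran\Phi_k)=\cH^{(k)}\ominus\cH^{(k+1)}$.

\emph{Equivariance.} The operator $\Psi_k$ vanishes on the $G_1$-stable space $(\cH^{(k)})^\bot$, so it suffices to consider $F\in\cH^{(k)}$. Let $T_wF\in\cP^k(V)$ be the term of degree $k$ in the Taylor series of $F$ at $w\in T_{\Omega_1}$. Formula \eqref{eq:diffop} reads
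\[
\langle\Psi_kF(w),q\rangle_\tau=i^{-k}\langle T_wF,q\rangle_0.
\]
Let $g\in G_1$ and $A=A(g,w)\in\LL_1^\C$. The Taylor terms of lower degree vanish, so \eqref{eq:pi} gives $T_w(\pi_\tau(g^{-1})F)=\rho(A')T_{gw}F$. Therefore, for $q\in Q^k$,
\begin{align*}
\langle\Psi_k\pi_\tau(g^{-1})F(w),q\rangle_\tau
&=i^{-k}\langle T_{gw}F,\rho(\bar A)q\rangle_0\\
&=\langle\Psi_kF(gw),\sigma_k(\bar A)q\rangle_\tau
=\langle\sigma_k(A')\Psi_kF(gw),q\rangle_\tau .
\end{align*}
Thus $\Psi_k\pi_\tau(g^{-1})=\pi_{\sigma_k}(g^{-1})\Psi_k$. Taking adjoints, we see that $\Phi_k$ is equivariant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

By Proposition \ref{prop:strat}(2), the formula $\res q(v)=q(c+v)$ defines a map $\res:M\to L^2(X,\mu)$.

\begin{lemma}\label{lem:res}
We have $\res(\kappa p)=\Pi_kp$ for $p\in\cP^k(U)$, and $\res(Q^k)=\Pol_k(X)$.
\end{lemma}

\begin{proof}
Let $q\in Q^k$. Then $\res q$ has degree at most $k$. It is orthogonal to the polynomials of smaller degree, by Lemma \ref{lem:key} and Proposition \ref{prop:strat}(2). So $\res q\in\Pol_k(X)$.

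For $a\in V_1$ the function $x_a$ is constant on $c+U$. By \eqref{eq:split}, the difference $p-\res(\kappa p)$ is therefore represented by a polynomial of degree less than $k$. Hence $\Pi_kp=\res(\kappa p)$. Finally, $\Pi_k$ maps $\cP^k(U)$ onto $\Pol_k(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
In the stratified model, the operator $\Phi_k$ becomes
\begin{equation}\label{eq:Phistrat}
\widetilde{\Phi_kf}(t,\cdot)=\res\bigl(\sigma_k(s_t)f(t)\bigr).
\end{equation}
Let $F\subset Q^k$ be a submodule. Then $\Phi_k$ maps the $F$-valued elements of $L^2(R_{\sigma_k})$ onto $L^2(\cO_1)\hot\res(F)$. Indeed, if $\beta:\res(F)\to F$ is a linear right inverse of $\res$, a function $h$ in the latter space is the image of $t\mapsto\sigma_k(s_t)^{-1}\beta(h(t,\cdot))$. Taking $F=Q^k$, we deduce the first statement from Theorem \ref{thm:L2} and Lemma \ref{lem:res}.

The element $L(e)$ is central in $\fl$, so $\tau(L(e))$ is a scalar. It acts on $Q^k$ by $\tau(L(e))+k$. Hence the modules $\sigma_k$ are pairwise disjoint. By \eqref{eq:schur}, an orthogonal projection commuting with $G_1$ is then given by a sequence of orthogonal projections in the algebras $\End_{\fl_1}(Q^k)$. Every submodule of $Q^k$ is the image under $\kappa$ of a submodule of $\cP^k(U)$. With Lemma \ref{lem:res}, this proves the third statement.

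We turn to the second statement. By Theorem \ref{thm:L2}, formula \eqref{eq:schur} and disjointness, the elements of $\Hom_{G_1}(\pi_\sigma,\pi_\tau)$ are exactly the maps
\[
f\mapsto\Phi_k(\psi\circ f),\qquad k\in\N,\quad\psi\in\Hom_{\fl_1}(E_\sigma,Q^k).
\]
By complete reducibility, the maps $\psi$ are exactly the maps $\kappa\circ\phi$ with $\phi\in\Hom_{\fl_1}(E_\sigma,\cP^k(U))$. By \eqref{eq:Phistrat}, the corresponding operator is $\Phi(Y)$ with $Y=\res\circ\,\psi=\Pi_k\circ\phi$.

Suppose now that an arbitrary linear map $Y_0$ defines an intertwining operator. Then $\Phi(Y_0)=\Phi(Y)$ for some $Y$ of the above form. Evaluate both operators on $e^{-(t|e)}\xi$, with $\xi$ running over a basis of $E_\sigma$. We find $(Y_0-Y)\sigma(s_t)=0$ for almost all $t$, so $Y_0=Y$. This proves the equivalence and the uniqueness.

Finally, let $Y\neq0$. By Schur's lemma $\psi^*\psi$ is a scalar $\gamma>0$, and $\|\Phi(Y)f\|^2=\gamma\|f\|^2$ for every Borel function $f$. The integral in \eqref{eq:PsiY} is $Y^*(h(t,\cdot))$. Hence
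\[
\Phi(Y)\Psi(Y)=1\otimes Y(Y^*Y)^{-1}Y^*,
\]
which is the orthogonal projection onto $L^2(\cO_1)\hot\ran Y=\ran\Phi(Y)$. It follows that $\Psi(Y)$ takes values in $L^2(R_\sigma)$ and that $\Phi(Y)^*=\gamma\Psi(Y)$.
\end{proof}

\textit{Remark:} The inversion is the flow at time $\pi/2$ of the vector field $e+z^2\in\g_1$. So it preserves $L^2(\cO_1)\hot\Pol_k(X)$, and \eqref{eq:Phistrat} identifies its action there with its action in $\pi_{\sigma_k}$.

\textit{Remark:} If $g\in\LL$ fixes $V_1$ pointwise, then $\rho(g)$ preserves $Q^k$, and $\rho(g)\Phi_kf=\Phi_k(\rho(g)\circ f)$. Theorem \ref{thm:L2} is therefore also equivariant under the group of such elements. This accounts for the compact factors in \cite{La,FL}.

\textit{Remark:} If a subalgebra $V_0\subset V$ has a unit $e_0\neq e$, then $V_1=V_0\oplus\R(e-e_0)$ is unital, and $G_1=G_0\times\widetilde{SL_2(\R)}$. The restriction to $G_0$ is obtained from Theorem \ref{thm:A} by forgetting the second factor.

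\section{Application: Rodrigues formulas and differential equations}\label{sec:explicit}

\subsection{Explicit orthogonal polynomials}

In this section $V$ carries the trace form and $\tau$ is regular. Then $\cN=0$, and $D^{-1}$ is an $\fl_1$-isomorphism from $\cP^k(U)$ onto $Q^k$. We put
\[
Y_p(v)=(D^{-1}p)(e+v)\qquad(p\in\cP^k(U)).
\]
Let $(a_i)$ and $(u_j)$ be orthonormal bases of $V_1$ and $U$, and write $\tau_a=\tau(L(a))$. For $a\in V_1$, the operator $\rho(L(a))=\partial_{ax}+\tau_a$ acts both on functions on $V$ and on functions on $U$. So does
\[
\mathcal C=\sum_i\Bigl(\rho(L(a_i))^2-\rho(L(a_i^2))\Bigr).
\]
On functions of $v\in U$ we define
\begin{equation}\label{eq:calD}
\mathcal D=\sum_{j,l}(e+v\,|\,u_ju_l)\,\partial_{u_j}\partial_{u_l}+2\sum_j\tau_{u_j}\partial_{u_j}-\mathcal C .
\end{equation}
For $V_1=\R e$ this is, up to an additive and a multiplicative constant, the operator found in \cite{FL}.

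\begin{theorem}\label{thm:explicit}
Let $\tau$ be regular.
\begin{enumerate}
\item The map $p\mapsto Y_p$ is a bijection from $\cP^k(U)$ onto $\Pol_k(X)$. The holographic operators are exactly the operators $\Phi(Y)$ with $Y\xi=Y_{\phi(\xi)}$ and $\phi\in\Hom_{\fl_1}(E_\sigma,\cP^k(U))$, $k\in\N$. For a unit vector $\xi$ we have
\[
\|\Phi(Y)\|^2=\langle D^{-1}\phi(\xi),\phi(\xi)\rangle_0 .
\]
\item Choose a multi-index $N\geq0$ such that $\tau\otimes\tau_N$ is positive and $\Delta(y)^Np(y^{-1})$ is a polynomial; every large $N$ will do. Write this polynomial as $\sum_jp_j^\#(y)\xi_j$ in a basis $(\xi_j)$ of $E$. Then, as distributions on $\Omega$,
\begin{equation}\label{eq:rodrigues}
w_\tau\cdot D^{-1}p=\sum_jp^\#_j(\partial)\,R_{\tau\otimes\tau_N}\,\xi_j .
\end{equation}
\item We have $\mathcal DY_p=-Y_{\mathcal Cp}$. In particular, $\Pol_k(X)$ has a basis of eigenfunctions of $\mathcal D$.
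\end{enumerate}
\end{theorem}

\begin{proof}
1. The map is onto by Lemma \ref{lem:res}. By \eqref{eq:muregular}, no non-zero polynomial is zero in $L^2(X,\mu)$, so the two spaces have the same dimension. The remaining assertions follow from the proof of Theorem \ref{thm:A}, with $\psi=D^{-1}\circ\phi$ and $\gamma=\langle\psi\xi,\psi\xi\rangle_\tau$.

2. The map $\Delta(y)y^{-1}$ is polynomial, and the product of $K_\tau$ with a scalar positive definite kernel is positive definite. So large $N$ are admissible. Regard the two sides of \eqref{eq:rodrigues} as distributions on $V$ supported in $\Ob$. By \eqref{eq:D}, the left side has Laplace transform $\tau(P(y))^{-1}p(y^{-1})$. By \eqref{eq:riesz}, the right side has Laplace transform
\[
\sum_jp_j^\#(y)\Delta(y)^{-N}\tau(P(y))^{-1}\xi_j,
\]
which is the same function.

3. Let $(e_\alpha)$ be the union of the bases $(a_i)$ and $(u_j)$. The Fischer adjoint of $\mathcal R_e=\partial_{x^2}+2\tau_x$ is
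\[
\mathcal B=\sum_{\alpha,\beta}(x|e_\alpha e_\beta)\,\partial_{e_\alpha}\partial_{e_\beta}+2\sum_\alpha\tau_{e_\alpha}\partial_{e_\alpha}.
\]
Taking adjoints in \eqref{eq:rec} gives $\partial_eD=D\mathcal B$. Let $q=D^{-1}p$. Since $\partial_ep=0$, we have $\mathcal Bq=0$.

Let $dq$ and $d^2q$ be the first two differentials of $q$ at $x=e+v$, and put
\[
S=\sum_i\bigl(d^2q(a_i,a_i)+2d^2q(a_i,a_iv)+2\tau_{a_i}dq(a_i)\bigr).
\]
We have $(x|a_ia_l)=\delta_{il}$ and $(x|a_iu_j)=(a_iv|u_j)$. Hence
\[
\mathcal Bq(e+v)=S+(\mathcal D+\mathcal C)Y_p(v).
\]
On the other hand, for $a\in V_1$,
\[
\rho(L(a))^2q(x)=d^2q(ax,ax)+dq(a(ax))+2\tau_adq(ax)+\tau_a^2q(x).
\]
Insert $ax=a+av$ and $a(ax)=a^2+a(av)$. The term $dq(a^2)$ also occurs in $\rho(L(a^2))q(x)$, so it cancels in $\mathcal Cq$. We obtain
\[
\mathcal Cq(e+v)=S+\mathcal CY_p(v).
\]
Subtracting the two identities gives $\mathcal DY_p(v)=-\mathcal Cq(e+v)$. This equals $-Y_{\mathcal Cp}(v)$, because $D$ commutes with $\mathcal C$. Finally, $\mathcal C$ is self-adjoint on $\cP^k(U)$ for the Fischer product, so it is diagonalizable.
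\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Theorem \ref{thm:explicit} to $\tau=\tau_\lambda$, with all entries of $N$ equal to $k$, and use the densities of Example \ref{ex:scalar}.
\end{proof}

\textit{Remark:} For $\tau=\tau_\lambda$, the operator $D$ acts on the irreducible component $\cP_{\mathbf m}$ of $\cP(V)$ by the generalized Pochhammer symbol $(\lambda)_{\mathbf m}$ \cite[Lemma XI.2.3]{FK}. If $p=\sum_{\mathbf m}p_{\mathbf m}$ is the corresponding decomposition, then
\[
Y_p(v)=\sum_{|\mathbf m|=k}\frac{p_{\mathbf m}(e+v)}{(\lambda)_{\mathbf m}},\qquad
\langle D^{-1}p,p\rangle_0=\sum_{|\mathbf m|=k}\frac{\|p_{\mathbf m}\|_0^2}{(\lambda)_{\mathbf m}}.
\]

\subsection{The $n$-fold tensor product in arbitrary rank}

Let $V_0$ be a simple Euclidean Jordan algebra, $V=V_0^n$ and $V_1$ the diagonal. In this subsection $\Delta$ and $m$ refer to $V_0$. Let $\lambda_1,\dots,\lambda_n>m-1$. In the variable $x=e+v$, the stratification space and its measure are
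\[
X=\{x\in\Ob_0^{\,n}\mid x_1+\dots+x_n=ne\},\qquad d\mu=\mathrm{const}\cdot\prod_i\Delta(x_i)^{\lambda_i-m}\,dv .
\]
The space $\cP(U)$ consists of the polynomials in the differences $x_i-x_j$. Theorems \ref{thm:A} and \ref{thm:B} give all symmetry breaking operators of $\pi_{\tau_{\lambda_1}}\otimes\dots\otimes\pi_{\tau_{\lambda_n}}$, including those onto vector-valued summands.

For example, take integers $l_{ij}=l_{ji}\geq0$, and put $l=\sum_{i<j}l_{ij}$ and $N_i=\sum_{j\neq i}l_{ij}$. The polynomial $\prod_{i<j}\Delta(x_i-x_j)^{l_{ij}}$ spans a copy of the scalar module with parameter $\lambda_1+\dots+\lambda_n+2l$. We have
\[
\Delta(y_i^{-1}-y_j^{-1})=\Delta(y_i)^{-1}\Delta(y_j)^{-1}\Delta(y_j-y_i).
\]
By \eqref{eq:rodrigues}, the corresponding orthogonal polynomial is a multiple of
\[
Y(x)=\prod_i\Delta(x_i)^{m-\lambda_i}\;\prod_{i<j}\Delta(\partial_{x_i}-\partial_{x_j})^{l_{ij}}\;\prod_i\Delta(x_i)^{\lambda_i+N_i-m}.
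\]
Up to a constant, the symmetry breaking operator between the $L^2$-models is
\[
f\longmapsto\Delta(t)^{-l}\int_Xf\bigl(P(t^{1/2})x_1,\dots,P(t^{1/2})x_n\bigr)\,Y(x)\,d\mu(x).
\]
For $n=2$ this recovers the Rodrigues formula of Clerc \cite{Cl20}. For $V_0=\R$, the algebra $\fl_1$ acts on $\cP^k(U)$ by scalars, so every $Y\in\Pol_k(X)$ is allowed. This is Theorem A of \cite{La}, in the range $\lambda_i>0$.

\section{Application: Restrictions of scalar representations}\label{sec:scalar}

\subsection{Stability of the $K_1$-components}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The hypothesis implies $U\neq0$. We show that both statements are equivalent to the condition
\begin{equation}\label{eq:scalaraction}
L(a)|_U=\ell(a)\,\mathrm{Id}\quad\text{for all }a\in V_1,\text{ for some linear form }\ell.
\end{equation}

The group $K_1$ acts on $V$ by automorphisms, and it preserves $\mu$. The map $\Pi_k:\cP^k(U)\to\Pol_k(X)$ is a $K_1$-equivariant bijection. By Theorem \ref{thm:A}, the space $L^2(\Omega_1)\hot W$ is $G_1$-stable if and only if the preimage of $W$ in $\cP^k(U)$ is $\fl_1$-stable. If \eqref{eq:scalaraction} holds, then $\fl_1$ acts on $\cP^k(U)$ by scalars, and the first statement follows. Conversely, apply the first statement to the line spanned by $\Pi_2(|v|^2)$. It shows that $(av|v)$ is a multiple of $|v|^2$ for each $a\in V_1$. Since $L(a)$ is symmetric, this gives \eqref{eq:scalaraction}.

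Condition \eqref{eq:scalaraction} is obvious if $V_1=\R e$. If $V$ has rank two, then $V=\R\times\R^{n-1}$, with product
\[
(s,a)(t,b)=(st+a\cdot b,\ sb+ta).
\]
Here $V_1=\R\times Z$ and $U=0\times Z^\bot$ for some subspace $Z$, and \eqref{eq:scalaraction} holds with $\ell(s,a)=s$.

Finally, assume \eqref{eq:scalaraction}, and let $c_1,\dots,c_r$ be a Jordan frame of $V_1$. The numbers $\ell(c_i)$ belong to $\{0,\frac12,1\}$ and have sum $1$. The form $\ell$ is $K_1$-invariant, and $K_1$ is transitive on the primitive idempotents of each simple ideal of $V_1$ \cite[Section IV.2]{FK}. Hence the sum $f$ of those $c_i$ for which $\ell(c_i)\neq0$ is a central idempotent of $V_1$.

Since $\ell(f)=1$, the space $U$ lies in the Peirce space $V(f,1)$. The spaces $V(f,\frac12)$ and $V(f,0)$ are orthogonal to $U$, so they lie in $V_1$. As $f$ is central in $V_1$, we get $V(f,\frac12)=0$. Then $V(f,0)$ is an ideal of $V$ contained in $V_1$. It is therefore zero, and $f=e$.

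Two cases remain. If $r=1$, then $V_1=\R e$. Otherwise $r=2$ and $\ell(c_1)=\ell(c_2)=\frac12$. In that case $V(c_i,1)$ is orthogonal to $U$, so it equals $V_1(c_i,1)=\R c_i$. Thus $c_1$ and $c_2$ are primitive in $V$, and $V$ has rank two.
\end{proof}

In rank two, $X$ is a ball and $P(t^{1/2})$ acts on $U$ by $\Delta(t)^{1/2}$. So \eqref{eq:PsiY} gives back the operators of Theorem B of \cite{La}, in the range $\lambda>\frac n2-1$ instead of $\lambda>n-1$.

\subsection{Discrete points of the Wallach set}

Let $V$ be simple and $\lambda=ld/2$ with $l<\operatorname{rank}V$. Then $\cN$ is the ideal of polynomials vanishing on the elements of rank $l$ in $\Ob$, and \eqref{eq:quotient} gives the branching law. The last example shows why boundary orbits and singular measures on $X$ have to be allowed in Theorem \ref{thm:A}.

\begin{example}
Let $V=\Sym_{p+q}(\R)$, $V_1=\Sym_p(\R)\oplus\Sym_q(\R)$ and $\lambda=l/2$, with $1\leq l\leq\min(p,q)$. Up to a constant, $R$ is the image of the Lebesgue measure on the $(p+q)\times l$ matrices under $Z\mapsto ZZ^{\mathsf T}$. Both diagonal blocks of $ZZ^{\mathsf T}$ have rank $l$ almost everywhere. We may thus take
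\[
c=\operatorname{diag}(I_l,0)\oplus\operatorname{diag}(I_l,0),
\]
and $\cO_1$ is a boundary orbit unless $l=p=q$.

The space $X$ consists of the $l\times l$ matrices $v$ of operator norm at most one. The element $c+v$ has rank $l$ exactly when $v$ is orthogonal. Since $R$ is invariant under $O(p)\times O(q)$, the measure $\mu$ is a Haar measure on $O(l)$. The symmetry breaking operators are therefore integrals over $O(l)$ against orthogonal polynomials in the matrix entries.
\end{example}

\end{document}
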